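\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Rogue waves of arbitrary shape in multi-component Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far exact rogue waves can be manipulated in an $N$-component Bose-Einstein condensate whose trap and scattering length obey the usual integrability condition. For attractive interaction we fix any plane-wave background with pairwise distinct wave numbers. We prove that every smooth solution of the underlying Manakov system on a space-time rectangle is a limit, with all derivatives, of nonsingular rational rogue waves on this one background. Hence any density and phase profiles, and their evolution in the trap, can be reproduced on a bounded window by an exact rogue wave to any accuracy. The condition on the wave numbers is also necessary. For repulsive interaction we show that the total density of every rational rogue wave obeys an explicit bound independent of its order. For dark-dark rogue waves on a symmetric background it never exceeds $27/16$ times the background density.
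\end{abstract}
\maketitle

\section{Introduction}

Multi-component Bose-Einstein condensates (BECs) are a convenient medium for nonlinear waves, because both the trap and the interaction can be varied in time. Rogue waves (RWs), which grow out of a uniform background and return to it, have been predicted \cite{bludov} and observed \cite{romero,review} in condensates. Their standard models are the rational solutions of the nonlinear Schr\"odinger equation (NLSE) \cite{pere,akh,guo,ohta} and of its vector version, the Manakov system \cite{bar1,zhao,bar2}.

Following the work of Serkin et al.\ on nonautonomous solitons \cite{serkin}, Manikandan et al.\ \cite{source} carried known vector RWs over to trapped two- and three-component BECs by a similarity transformation. They showed for three traps how these waves are compressed, stretched and bent when the trap parameter is tuned. Much larger families have since been analyzed. Zhang, Ling and Yan \cite{zly} studied RWs of any order with any number of components, and their maximal amplitudes. Yang and Yang \cite{yy} related the patterns formed at large internal parameters to the roots of special polynomials, and this theory has been extended in Refs.~\cite{zhfw,linling,deng,chen}. In particular, Lin and Ling \cite{linling} can place a lower-order RW at any point of such a pattern. In these patterns each local structure is again a RW of lower order. Bilman, Ling and Miller \cite{blm} found a new profile, the RW of infinite order, as a rescaled limit of large order. It belongs to a family with finitely many parameters \cite{blam}.

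In this paper we ask which profiles a RW can take when all orders and all internal parameters are allowed. For attractive interaction we find that there is no restriction other than the equation of motion. On a fixed background with distinct wave numbers, and without rescaling, RWs approximate every smooth solution on a rectangle (Theorem~\ref{main}). To our knowledge this is new even for one component. For repulsive interaction, where higher-order dark RWs also exist \cite{qin}, we find a density ceiling that holds at all orders (Theorem~\ref{dark}).

The closest approximation results known to us are Marchenko's description of limits of reflectionless potentials \cite{march} and the Runge theorem of Enciso and Peralta-Salas for the linear Schr\"odinger equation \cite{eps}. We use the dressing method in its loop group form \cite{zs,sw,tu}, with a Riemann-Hilbert (RH) problem on a large circle as in Ref.~\cite{bm}, and the corner eigenfunctions of Fokas and Its \cite{fi}. The main new step is to move all poles of a dressing matrix to the branch points of the background in such a way that every exponential cancels.

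The paper is arranged as follows. Section~\ref{s2} introduces the model and reduces it to the Manakov system. In Sec.~\ref{s3} we construct RWs of arbitrary order. In Sec.~\ref{s4} we prove the approximation theorem, and in Sec.~\ref{s5} we apply it to the three traps. Section~\ref{s6} treats repulsive condensates, and Sec.~\ref{s7} concludes.

\section{Model and reduction}\label{s2}

A cigar-shaped condensate with $N\ge1$ components and equal scattering lengths obeys the coupled Gross-Pitaevskii equations
\begin{equation}\label{gpe}
i\psi_t+\tfrac12\psi_{xx}+\sigma R(t)|\psi|^2\psi+\tfrac12\beta^2(t)x^2\psi=0 .
\end{equation}
Here $\psi\in\C^N$, $|\psi|^2=\sum_j|\psi_j|^2$, $R>0$ is smooth, and $\sigma=1$ or $-1$ for attraction or repulsion. We assume the integrability condition
\begin{equation}\label{ric}
(R_t/R)_t-(R_t/R)^2+\beta^2=0 .
\end{equation}
Direct substitution shows that the similarity transformation \cite{serkin,source}
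\begin{equation}\label{sim}
\psi=\sqrt R\,e^{-iR_tx^2/(2R)}q(X,T),\qquad X=Rx,\qquad T=\tfrac12\int R^2dt,
\end{equation}
turns Eq.~(\ref{gpe}) into the Manakov system
\begin{equation}\label{man}
iq_T+q_{XX}+2\sigma|q|^2q=0 .
\end{equation}
Fix amplitudes $a=(a_1,\dots,a_N)^{\mathsf T}$ with all $a_j>0$, and real wave numbers $k_j$. The background is
\begin{equation}\label{bg}
q^0_j=a_je^{i\phi_j},\qquad \phi_j=k_jX+(2\sigma|a|^2-k_j^2)T .
\end{equation}
By a \emph{RW} we mean a solution $q_j=q_j^0\,r_j(X,T)$ of Eq.~(\ref{man}) in which each $r_j$ is a ratio of polynomials, the denominator has no real zeros, and $r_j\to1$ as $X^2+T^2\to\infty$. Its image under (\ref{sim}) is a \emph{nonautonomous RW}.

Matrices have size $n=N+1$ and indices $0,\dots,N$. Put $P=\diag(1,0,\dots,0)$ and $S=2P-I$. Equation~(\ref{man}) is the compatibility condition of
\begin{equation}\label{lax}
\Psi_X=U\Psi,\quad \Psi_T=V\Psi,\qquad U=i(\lambda P+Q),\quad V=\lambda U+iW,
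\end{equation}
\[
Q=\begin{pmatrix}0&\sigma q^\dagger\\ q&0\end{pmatrix},\qquad W=(iQ_X-Q^2)S .
\]
The \emph{frame} $F$ of $q$ is the matrix solution of (\ref{lax}) equal to $I$ at $X=T=0$. It is entire in $\lambda$ and invertible. The frame of $q=0$ is $e^{i\theta P}$, where $\theta=\lambda X+\lambda^2T$. The frame of $q^0$ is
\begin{equation}\label{F0}
F_0=\Gamma\, e^{iAX+i(A^2-2\sigma|a|^2)T},\qquad A(\lambda)=\begin{pmatrix}\lambda&\sigma a^{\mathsf T}\\ a&-K\end{pmatrix},
\end{equation}
where $\Gamma=\diag(1,e^{i\phi_1},\dots,e^{i\phi_N})$ and $K=\diag(k_j)$. The eigenvalues $\chi$ of $A$ follow from
\begin{equation}\label{Lam}
\det(\chi-A)=[\Lambda(\chi)-\lambda]\prod_j(\chi+k_j),\qquad \Lambda(\chi)=\chi-\sigma\sum_j\frac{a_j^2}{\chi+k_j}.
\end{equation}
When $\Lambda(\chi)=\lambda$, an eigenvector is $\ell(\chi)=\big(1,\frac{a_1}{\chi+k_1},\dots,\frac{a_N}{\chi+k_N}\big)^{\mathsf T}$.

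\section{Vector RWs of arbitrary order}\label{s3}

In Secs.~\ref{s3}--\ref{s5} we take $\sigma=1$. Write $g^\sharp(\lambda)=g(\bar\lambda)^\dagger$, so that every frame satisfies $F^\sharp F=I$. A matrix function is \emph{regular} where it is holomorphic and invertible. Superscripts $d$ and $o$ denote block-diagonal and off-diagonal parts with respect to $P$.

We use the following standard facts on RH problems normalized to $I$ at infinity \cite{zhou,deift}. On a circle, a continuous invertible jump whose determinant has winding number zero gives a Fredholm problem of index zero. On a fixed contour made of finitely many smooth closed curves or lines, a jump $J$ with $J-I$ small in $L^1\cap L^\infty$ gives a uniquely solvable problem. Whenever the associated singular integral operator is invertible, the solution is $I$ plus a Cauchy integral whose density, in $L^1\cap L^2$, depends analytically on $J$.

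\subsection{Dressing}

A \emph{loop} is a matrix function $g$ holomorphic near $\lambda=\infty$, with $g(\infty)=I$ and $g^\sharp g=I$. Loops form a group. Convergence of loops means uniform convergence on some fixed neighborhood of $\infty$. The next lemma is a version of the known dressing action \cite{tu,bm}.

\begin{lemma}\label{dress}
Let $q$ be a smooth solution on $\R^2$ with frame $F$, and let $g$ be a loop. For each $(X,T)$ there is a unique loop $m=I+m_1/\lambda+\cdots$ such that $\tilde F=mFg^{-1}$ extends to a regular function on $\C$. This $\tilde F$ is the frame of the smooth solution
\[
(g*q)_j=q_j+(m_1)_{j0}.
\]
This is a group action in which scalar loops act trivially. If $g_l\to g$, then $g_l*q\to g*q$ locally uniformly with all derivatives.
\end{lemma}

\begin{proof}
On a large circle consider $Y_{\rm in}=Y_{\rm out}J$ with $J=Fg^{-1}$. The winding number of $\det J$ is zero. Since $JJ^\sharp=I$, the product $YY^\sharp$ is entire for every solution. If $Y(\infty)=0$, then $YY^\dagger=0$ on the real axis, so $Y=0$. Hence there is a unique solution with $Y(\infty)=I$, and $YY^\sharp=I$. Take $m=Y_{\rm out}$. Smoothness and continuity in $g$ follow from the analytic dependence on $J$. Uniqueness follows from Liouville's theorem. It implies the group law, the triviality of scalars, and $\tilde F=I$ at the origin.

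By Liouville's theorem again, $\tilde U=\tilde F_X\tilde F^{-1}=i(\lambda P+\tilde Q)$ with $\tilde Q=Q+[m_1,P]$, which is Hermitian. Likewise $\tilde F_T\tilde F^{-1}=\lambda\tilde U+i\tilde W$ with $\tilde W=W+im_{1,X}$. The terms of order $\lambda^0$ and $\lambda^{-1}$ in $\tilde Um=m_X+mU$ give
\begin{equation}\label{m1}
m_1^o=(\tilde Q-Q)S,\qquad m^d_{1,X}=i(\tilde Q^2-Q^2)S .
\end{equation}
Thus $\tilde W=(i\tilde Q_X-\tilde Q^2)S$, and $g*q$ solves Eq.~(\ref{man}).
\end{proof}

\begin{lemma}\label{seed}
There is a loop $g_0$ with $q^0=g_0*0$.
\end{lemma}

\begin{proof}
For large $\lambda$, $A$ has a simple eigenvalue $\chi_\infty=\lambda+|a|^2/\lambda+O(\lambda^{-2})$ with projector $\Pi=\Pi^\sharp=P+O(1/\lambda)$. Kato's intertwiner \cite{kato}
\[
g_0=[\Pi P+(I-\Pi)(I-P)][I-(\Pi-P)^2]^{-1/2}
\]
is a loop with $g_0^{-1}Ag_0=\diag(\chi_\infty,-K+O(1/\lambda))$. By (\ref{F0}), $F_0g_0e^{-i\theta P}$ is then holomorphic at $\infty$ with value $I$. It is the loop $m$ of Lemma~\ref{dress}.
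\end{proof}

\subsection{Loops that produce RWs}

Assume now that the $k_j$ are pairwise distinct. Since $\im\Lambda$ has the sign of $\im\chi$, the map $\Lambda$ is an $n$-sheeted branched covering of the upper half plane $\C_+$ by itself. Let $\cB\subset\C_+$ be its finite set of critical values. At these points $A(\lambda)$ has a multiple eigenvalue.

Let $\cO_\mu$ be the ring of holomorphic germs at $\mu$. The singularity of a rational loop $g$ at $\mu$ is recorded by its \emph{lattice}
\[
\cL_\mu(g)=g^{-1}\cO_\mu^n .
\]
The lattice is \emph{trivial}, that is, equal to $\cO_\mu^n$, exactly when $g$ is regular at $\mu$. This is always so for real $\mu$, where $g$ is unitary.

Each distinct eigenvalue $\chi_*$ of $A(\mu)$ has a Riesz projector $\Pi(\lambda)$, holomorphic near $\mu$, which belongs to the eigenvalues of $A(\lambda)$ close to $\chi_*$. A lattice at $\mu\in\cB$ is \emph{admissible} if it equals $H\cO_\mu^n$ for a meromorphic germ $H$ that commutes with all these projectors and has determinant one on the range of each. The trivial lattice is admissible.

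Rational loops implement iterated Darboux transformations \cite{tu}, so the following is a form of the usual construction of RWs at branch points \cite{guo,zly}. We need it with arbitrary data at all branch points at once.

\begin{proposition}\label{rw}
Let $g$ be a rational loop whose lattices are admissible on $\cB$ and trivial elsewhere in $\C_+$. Then $g*q^0$ is a RW.
\end{proposition}

\begin{proof}
Since $g^{-1}=g^\sharp$, the lattice at $\bar\mu$ is $(H^\sharp)^{-1}\cO^n_{\bar\mu}$, which has the same block structure. From now on let $\mu\in\cB\cup\bar\cB$ and $z=\lambda-\mu$. Choose $d\geq1$ with $z^d\cO_\mu^n\subset\cL_\mu(g)\subset z^{-d}\cO_\mu^n$ at all these points.

\emph{A linear system.} The loop $m=\tilde FgF_0^{-1}$ is rational, and $m'=\Gamma^{-1}m\Gamma$ has the lattices
\begin{equation}\label{flow}
\cL_\mu(X,T)=e^{i(AX+A^2T)}\cL_\mu(g).
\end{equation}
Consider the conditions
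\begin{equation}\label{lin}
M=I+\sum_\mu\sum_{l=1}^d\frac{M_{\mu l}}{(\lambda-\mu)^l},\qquad M\cL_\mu(X,T)\subset\cO_\mu^n .
\end{equation}
They form a finite linear system for the $M_{\mu l}$, which involves only the spaces $\cL_\mu(X,T)/z^d\cO_\mu^n$. It is solved by $m'$. For any solution, $Mm'^{-1}$ is entire and tends to $I$, so $M=m'$. The coefficient matrix $B$ therefore has full column rank for all real $X,T$.

\emph{Rationality.} The lattice $\cL_\mu(g)$ is the direct sum of its blocks $\Pi\cL_\mu(g)$, and a scalar factor does not change a block. On the block of $\chi_*$ we may thus replace the exponential in (\ref{flow}) by
\[
e^{s(A-\chi_*)+\tau(A-\chi_*)^2},\qquad s=i(X+2\chi_*T),\quad\tau=iT .
\]
The operator $(A-\chi_*)\Pi$ is nilpotent on $z^{-d}\cO_\mu^n/z^d\cO_\mu^n$. So (\ref{lin}) can be written with coefficients polynomial in $X,T$. Its solution is rational, with denominator $\det B^\dagger B>0$. The same holds for $r_j=1+(m_1')_{j0}/a_j$.

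\emph{Return to the background.} For $y\in\cO_\mu^n$, take the germs of $\ell(\chi)^{\mathsf T}y(\Lambda(\chi))$ at the points $\chi_*$. This maps $\cO_\mu^n$ to $\bigoplus\cO_{\chi_*}$ and, because $A^{\mathsf T}=A$, turns $A$ into multiplication by $\chi$. Both sides are free $\cO_\mu$-modules of rank $n$. For constant $y\neq0$, the function $\ell^{\mathsf T}y$ is nonzero and has at most $n-1$ zeros counted with multiplicity. So the map is injective modulo $z$, and hence is an isomorphism.

Put $\zeta=\chi-\chi_*$, and let $D$ be $d$ times the multiplicity of $\chi_*$. The block of $\chi_*$ becomes a subspace $\mathcal W\subset\zeta^{-D}\cO_{\chi_*}/\zeta^D\cO_{\chi_*}$. It has dimension $D$ by the determinant condition. Choose a basis $w_i=\zeta^{d_i}(1+O(\zeta))$ with $-D\le d_1<\dots<d_D<D$.

Since $\im\chi_*\ne0$, we have $|s|\to\infty$ and $\tau=O(s)$ as $X^2+T^2\to\infty$. The Pl\"ucker coordinate of $e^{s\zeta+\tau\zeta^2}\mathcal W$ for the exponents $p_1<\dots<p_D$ is therefore
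\[
s^{\sum p_l-\sum d_i}\Big(\det\Big[\frac1{(p_l-d_i)!}\Big]+O(1/s)\Big),
\]
where $1/p!=0$ for $p<0$. The power of $s$ is largest only for the exponents $0,\dots,D-1$. For these, $(D-1-d_i)!/(p-d_i)!$ is a monic polynomial of degree $D-1-p$ in $-d_i$. The determinant is then a nonzero multiple of the Vandermonde determinant of the $d_i$. Hence the subspace tends to the span of $1,\dots,\zeta^{D-1}$, that is, $\cL_\mu(X,T)\to\cO_\mu^n$.

For trivial lattices, (\ref{lin}) has full column rank and the solution $M=I$. By continuity $m_1'\to0$, and so $r_j\to1$.
\end{proof}

\section{Shaping the vector RWs in attractive BECs}\label{s4}

\begin{theorem}\label{main}
Let $\sigma=1$, and fix a background (\ref{bg}).

(a) Suppose that the $k_j$ are pairwise distinct. Let $q$ be any smooth solution of Eq.~(\ref{man}) on a rectangle $\Omega=[X_1,X_2]\times[T_1,T_2]$. For every integer $\nu\ge0$ and every $\varepsilon>0$ there is a RW $\tilde q$ on this background with $\|\tilde q-q\|_{C^\nu(\Omega)}<\varepsilon$.

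(b) If $k_i=k_j$ for some $i\ne j$, then every RW has $q_i/a_i=q_j/a_j$, and the conclusion of (a) fails.
\end{theorem}

Translations, combined with constant phase changes of the components, preserve the class of RWs. We may therefore assume that $\Omega$ contains the origin. We first approximate $q$ by a dressed solution, and then deform its loop into one covered by Proposition~\ref{rw}.

\subsection{From a local solution to a loop}

\begin{proposition}\label{local}
Every smooth solution $q$ on $\Omega$ is a limit in $C^\nu(\Omega)$ of solutions $g*0$.
\end{proposition}

\begin{proof}
We construct solutions, for large $\lambda$, of
\begin{equation}\label{Meq}
M_X=UM-i\lambda MP,\qquad M_T=VM-i\lambda^2MP .
\end{equation}

\emph{Step 1: a formal solution.} Insert $\hat m=I+\sum_{l\ge1}m_l\lambda^{-l}$ in the first equation. It reads $m_{l,X}=i[P,m_{l+1}]+iQm_l$ for $l\geq0$, with $m_0=I$. This gives $m_{l+1}^o$ algebraically and $m_l^d$ by integration in $X$.

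By compatibility, $Y=\hat m^{-1}(V\hat m-\hat m_T)-i\lambda^2P$ satisfies $Y_X=i\lambda[P,Y]$. A formal Laurent series with this property has no leading off-diagonal coefficient, so it is block diagonal and independent of $X$. Moreover $Y=m_{1,X}+iW+O(1/\lambda)=O(1/\lambda)$, by the computation (\ref{m1}). Solve $C_T=YC$ with $C(0)=I$. Then $\hat mC$ solves both equations, and we rename it $\hat m$.

The series $\hat m^\sharp\hat m$ satisfies the same equation in $X$ as $Y$, and its analogue in $T$. So it is block diagonal and constant. Multiplying $\hat m$ on the right by the inverse square root of this series, we obtain $\hat m^\sharp\hat m=I$.

\emph{Step 2: solutions in quadrants.} Let $\kappa=2\nu+3$, and let $M_0$ be $\hat m$ truncated after $\lambda^{-\kappa-1}$. The substitution $\Psi=M_0\Phi$ turns (\ref{lax}) into a compatible system
\[
d\Phi=\big(iP\,d\theta+O(\lambda^{-\kappa})\big)\Phi ,
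\]
uniformly on $\Omega$. Fix one of the two closed upper quadrants of the $\lambda$ plane. There $\im\lambda$ and $\im\lambda^2$ do not change sign. Hence $\im\theta$ is largest at a fixed corner $c_+$ of $\Omega$ and smallest at the opposite corner $c_-$.

Define column $0$ of $\Phi$ by the value $e^{i\theta}e_0$ at $c_+$, and column $j\ge1$ by the value $e_j$ at $c_-$. Along a segment leaving $c_-$, the unperturbed propagator is a contraction. Along a segment leaving $c_+$, the same is true for the equation satisfied by $e^{-i\theta}\Phi e_0$. Gronwall's inequality gives
\begin{equation}\label{Mas}
M:=M_0\Phi e^{-i\theta P}=M_0+O(\lambda^{-\kappa}).
\end{equation}
For large $\lambda$ this $M$ solves (\ref{Meq}), is holomorphic inside the quadrant, and is continuous up to its sides. In the lower quadrants put $M=(M^\sharp)^{-1}$, which also satisfies (\ref{Meq}) and (\ref{Mas}).

Orient the four half axes outward, and let $J=M_-^{-1}M_+$ be the jump. Then
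\begin{equation}\label{J}
J^\sharp=J,\qquad J=e^{i\theta P}J(0)e^{-i\theta P},
\end{equation}
where $(0)$ denotes the value at $X=T=0$.

\emph{Step 3: removing the distant jumps.} Let $0\le\eta\le1$ be smooth, equal to $1$ on $[0,3/2]$ and to $0$ on $[2,\infty)$. For large $\rho$ put $J^\rho=I+\eta(|\lambda|/\rho)(J-I)$. This also satisfies (\ref{J}). We seek $Z$, with jumps only on the axes for $|\lambda|\ge\rho$, such that $\tilde M=ZM$ has the jump $J^\rho$. The condition is
\[
Z_+=Z_-\big[I+(1-\eta)(M_--M_+)M_+^{-1}\big].
\]
By (\ref{Meq}), each derivative in $X$ or $T$ costs at most a factor $O(\lambda^2)$. By (\ref{Mas}), the bracket minus $I$ and its derivatives up to order $\nu$ are thus $O(\lambda^{-3})$. They tend to zero in $L^1\cap L^\infty$ as $\rho\to\infty$. So $Z$ exists for large $\rho$. Along $\arg\lambda=\pi/4$ we have $Z=I+Z_1/\lambda+o(1/\lambda)$, and $Z_1\to0$ in $C^\nu(\Omega)$ as $\rho\to\infty$.

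The Cauchy integral gives $Z-I=O(\delta^{-1/2})$, where $\delta$ is the distance to the axes. A function holomorphic for large $\lambda$ and bounded by a multiple of $1+1/\delta$ is bounded near $\infty$, by the mean value inequality for the logarithm of its modulus. Since $J^\rho=I$ for $|\lambda|\geq2\rho$, it follows that $\tilde M$ is holomorphic at $\infty$ with value $I$.

By the first identity in (\ref{J}), $ZZ^\sharp=\tilde M\tilde M^\sharp$ has no jump, so it equals $I$. Thus $\tilde M$ is a loop. Put $g=\tilde M(0)$, and let $F$ be the frame of $q$. Since $M=FM(0)e^{-i\theta P}$,
\[
\tilde Me^{i\theta P}g^{-1}=ZFZ(0)^{-1}.
\]
The left side has no jump, by the second identity in (\ref{J}). The right side continues it to an entire function $\tilde F$ with $\tilde F^\sharp\tilde F=I$. Lemma~\ref{dress} now gives $(g*0)_j=q_j+(Z_1)_{j0}$ on $\Omega$.
\end{proof}

\subsection{Moving the poles to the branch points}

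The next lemma lets us change the lattices in one region while keeping all the others exactly.

\begin{lemma}\label{def}
Let $\Delta\subset\C_+$ be a finite disjoint union of closed smooth Jordan domains. Let $g$ be a rational loop that is regular on $\partial\Delta$. Let $G$ and $G_l$ be meromorphic near $\Delta$, with $\cL_\mu(g)=G\cO_\mu^n$ for $\mu\in\Delta$ and $G_l\to G$ uniformly on $\partial\Delta$. Then, for large $l$, there are rational loops $g_l\to g$ whose lattices are $G_l\cO_\mu^n$ in $\Delta$ and $\cL_\mu(g)$ elsewhere in $\C_+$.
\end{lemma}

\begin{proof}
Define $h_l=gGG_l^{-1}$ in $\Delta$, $h_l=(h_l^\sharp)^{-1}$ in the mirror image of $\Delta$, and $h_l=g$ elsewhere. The jumps $h_{l-}h_{l+}^{-1}$ tend uniformly to $I$. So there are sectionally holomorphic $Z_l$, with $Z_l(\infty)=I$ and $Z_l\to I$ near $\infty$, such that $g_l=Z_lh_l$ has no jump. Then $g_l$ is meromorphic on the sphere, hence rational. The function $g_lg_l^\sharp=Z_lZ_l^\sharp$ has neither jumps nor poles, so it equals $I$. Thus $Z_l$ is invertible, and $g_l$ is a loop with the stated lattices.
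\end{proof}

Let $\mathcal C$ be the set of loops $g$ such that $g*q^0$ is a limit of RWs, locally uniformly with all derivatives. By Lemma~\ref{dress}, $\mathcal C$ is closed under limits of loops.

\begin{proposition}\label{push}
If the $k_j$ are pairwise distinct, every rational loop $g$ with $\det g=1$ belongs to $\mathcal C$.
\end{proposition}

\begin{proof}
Since $\mathcal C$ is closed, we may repeatedly replace $g$ by the approximants given by Lemma~\ref{def}. First we replace $g(\lambda)$ by $g(\lambda+\epsilon)$ with small real $\epsilon$, so that $g$ is regular on $\cB$.

Near $\mu\in\C_+\setminus\cB$, the matrix $A$ has distinct eigenvalues $\chi_0,\dots,\chi_N$. Choose holomorphic right and left eigenvectors with $w_i^{\mathsf T}u_j=\delta_{ij}$, and put $E_{ij}=u_iw_j^{\mathsf T}$ and $z=\lambda-\mu$. We call
\[
(I+cE_{ij}/z)\,\cO_\mu^n,\qquad i\ne j,\quad c\in\C\setminus\{0\},
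\]
an \emph{elementary} lattice of type $(i,j)$. In Steps 1 and 2 we work on small discs, in the basis $u_0,\dots,u_N$.

\emph{Step 1: reduction to elementary lattices.} By column operations over $\cO_\mu$, each lattice has a triangular basis
\[
G=\Theta\,C_1\cdots C_N,\qquad \Theta=\diag(z^{p_0},\dots,z^{p_N}),\qquad C_j=I+\sum_{i<j}f_{ij}E_{ij},
\]
with meromorphic $f_{ij}$. Since $\det g=1$, we have $\sum p_i=0$. Replace $f_{ij}(\lambda)$ by $f_{ij}(\lambda-j\epsilon)$. The lattice at $\mu$ becomes $\Theta\cO_\mu^n$. At $\mu+j\epsilon$ all factors except $C_j$ are regular, and conjugation by $\Theta C_1\cdots C_{j-1}$ preserves the form of $C_j$. So the lattice there is given by a single matrix $I+\sum_{i<j}f_iE_{ij}$.

For fixed $j$, such matrices multiply by adding the $f_i$. Only the polar parts of the $f_i$ matter. We approximate these, on the boundary of a small disc, by sums of simple poles, all at different points. The resulting lattices are elementary.

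The matrix $\Theta$ is a product of factors that act as $\diag(z^{-1},z)$ on two basis vectors. We shift these factors to different points. Each of them is the limit as $\epsilon\to0$ of
\[
\begin{pmatrix}1/z&0\\ \epsilon&z\end{pmatrix}
=\begin{pmatrix}1&1/(\epsilon z)\\0&1\end{pmatrix}
\begin{pmatrix}0&-1/\epsilon\\ \epsilon&z\end{pmatrix}.
\]
The last factor is regular, so this lattice is elementary too.

\emph{Step 2: reduction to adjacent sheets.} Call $i$ and $j$ \emph{adjacent} at $\mu$ if $\chi_i$ and $\chi_j$ coalesce along some smooth simple arc in $\C_+$ that starts at $\mu$ and meets $\cB$ only at its end. Adjacency persists when $\mu$ is moved slightly.

The adjacency graph is connected. Indeed, the covering $\Lambda:\C_+\to\C_+$ is connected, so its monodromy group is transitive. This group is generated by circuits along a system of arcs from $\mu$ to the points of $\cB$. Two sheets in one cycle of such a circuit are adjacent.

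Suppose that a lattice has type $(i,j)$ with $i,j$ not adjacent. Choose $h$ between them on a shortest path of the graph. Put
\[
\mu'=\mu-\epsilon^2/c,\qquad f=\frac{\epsilon}{\lambda-\mu},\qquad \tilde f=\frac{\epsilon}{\lambda-\mu'} .
\]
The matrix $G_\epsilon=I+fE_{ih}+\tilde fE_{hj}+cE_{ij}/z$ tends to $I+cE_{ij}/z$ on the boundary of the disc. It factors in two ways:
\begin{align*}
G_\epsilon&=(I+fE_{ih})\big[I+\tilde fE_{hj}+(c/z-f\tilde f)E_{ij}\big]\\
&=(I+\tilde fE_{hj})\big[I+fE_{ih}+cE_{ij}/z\big].
\end{align*}
The first bracket is regular at $\mu$, because $f\tilde f$ has residue $c$ there. The second is regular at $\mu'$. We obtain elementary lattices of types $(i,h)$ and $(h,j)$, both at smaller graph distance. After finitely many repetitions all types are adjacent.

\emph{Step 3: transport to $\cB$.} It remains to treat loops that are admissible on $\cB$ and whose other nontrivial lattices in $\C_+$ are elementary of adjacent type. We use induction on the number of the latter. If there are none, Proposition~\ref{rw} applies.

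Otherwise take one of them, $(I+fE_{ij})\cO_\mu^n$ with $f=c/z$. Choose an arc from $\mu$ to some $\lambda_*\in\cB$ along which $\chi_i$ and $\chi_j$ coalesce. After a small deformation it avoids the other singular points. Let $\Delta$ be a thin Jordan neighborhood of the arc that contains no other singular point and no other point of $\cB$.

The monodromy in $\Delta\setminus\{\lambda_*\}$ is generated by a small circuit about $\lambda_*$. Hence the Riesz projectors at $\lambda_*$ extend holomorphically to a neighborhood of $\Delta$. One of them, $\Pi$, contains both sheets $i$ and $j$. Let hats denote Taylor polynomials of degree one at $\mu$, and define
\[
u=\Pi\hat u_i,\quad y=\Pi\hat u_j,\quad w^{\mathsf T}=\hat w_j^{\mathsf T}\Pi,\qquad
\cN=\big[(w^{\mathsf T}y)\,u-(w^{\mathsf T}u)\,y\big]w^{\mathsf T}.
\]
Then $\cN$ is holomorphic near $\Delta$, and
\begin{equation}\label{nil}
\cN^2=0,\qquad \cN=\Pi\cN\Pi,\qquad \cN=E_{ij}+O(z^2).
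\end{equation}

The points $\mu$ and $\lambda_*$ lie in the same component of $\C\setminus\partial\Delta$. By Runge's pole-shifting theorem there are polynomials $f_l$ in $1/(\lambda-\lambda_*)$ with $f_l\to f$ uniformly on $\partial\Delta$. Apply Lemma~\ref{def} with
\[
G=g^{-1},\qquad G_l=(I+f_l\cN)(I-f\cN)g^{-1}=[I+(f_l-f)\cN]g^{-1}.
\]
The new lattice at $\mu$ is trivial. To see this, note that by (\ref{nil})
\[
(I-f\cN)(I+fE_{ij})=I+f(E_{ij}-\cN)-f^2\cN(E_{ij}-\cN)
\]
is holomorphic at $\mu$, and its determinant is one. The new lattice at $\lambda_*$ is admissible, because $I+(f_l-f)\cN$ is unipotent and commutes with all the projectors. No other lattice changes. By induction $g_l\in\mathcal C$, and therefore $g\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $g$ be any loop and put $h=\exp(n^{-1}\log g)$. Write $h=(I+iB)(I-iB)^{-1}$, where $B=B^\sharp$ is holomorphic at $\infty$ and vanishes there. Truncating the series of $B$ in $1/\lambda$ gives rational loops $h_l\to h$. The rational loops $h_l^n/\det h_l$ have determinant one and tend to $g/\det h$. Scalars act trivially, so $g\in\mathcal C$ by Proposition~\ref{push}.

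Thus $\mathcal C$ contains all loops. By Lemma~\ref{seed}, every solution $g*0=(gg_0^{-1})*q^0$ is a limit of RWs. Proposition~\ref{local} completes the proof.
\end{proof}

\subsection{Equal wave numbers}

\begin{proof}[Proof of Theorem \ref{main}(b)]
After a Galilean transformation we may take $k_i=k_j=0$. Then $r=r_i$ and $w=r_j-r_i$ solve the same linear Schr\"odinger equation, so
\begin{equation}\label{wr}
r\,Lw=w\,Lr,\qquad L=i\partial_T+\partial_X^2 .
\end{equation}
Suppose that $w\not\equiv0$. For large $T$, let $X_0(T)$ be the largest point at which $|w(\cdot,T)|$ is maximal. It is semialgebraic, hence a real convergent Puiseux series at $T=\infty$. Factor
\[
w(X_0+y,T)=c(T)\prod_l\big(y-y_l(T)\big)^{\epsilon_l},\qquad \epsilon_l=\pm1,\quad\sum_l\epsilon_l<0,
\]
with nonzero Puiseux series $c$ and $y_l$. Let $\deg$ denote the leading exponent in $T$. For rational $b$,
\[
w(X_0+T^b\xi,T)=T^{\alpha(b)}[f_b(\xi)+o(1)],\qquad \alpha(b)=\deg c+\sum_l\epsilon_l\max(b,\deg y_l),
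\]
where $f_b$ is a nonzero rational function.

For very negative $b$, $\alpha(b)$ equals the exponent $\alpha_0<0$ of $\max|w|$. Also $\alpha\le\alpha_0$ everywhere, and $\alpha\to-\infty$ as $b\to\infty$. Fix the largest $b$ with $\alpha(b)=\alpha_0$. Then $f=f_b$ is bounded on the real line. Its degree at infinity is the right slope of $\alpha$ at $b$, which is negative. So $f$ has a nonreal pole $\xi_0$.

In the same variables $r=1+o(1)$. The error terms are convergent Puiseux series, holomorphic in $\xi$ off a finite set, so they remain $o(1)$ under $\partial_\xi$ and $T\partial_T$. The operator becomes
\[
L=i\partial_T-i\big(X_0'T^{-b}+b\xi/T\big)\partial_\xi+T^{-2b}\partial_\xi^2 .
\]
Divide (\ref{wr}) by $T^{\alpha_0}\max(T^{-1},|X_0'|T^{-b},T^{-2b})$ and let $T\to\infty$. We get
\[
ic_1\alpha_0f-i(c_1b\xi+c_2)f'+c_3f''=0
\]
with real $c_1,c_2,c_3$, not all zero. The highest pole at $\xi_0$ forces $c_3=0$, and then $c_1b\xi_0+c_2=0$. Since $\xi_0$ is not real, $c_1b=c_2=0$. What remains gives $c_1=0$, a contradiction.

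Hence $r_i=r_j$. In particular, a plane wave with a different ratio of amplitudes is not a limit of RWs.
\end{proof}

The attractive two-component solutions of Refs.~\cite{bar1,source} have $k_1=k_2$, and the purely rational one among them has proportional components. Part (b) shows that no RW of higher order can avoid this. The three-component background of Refs.~\cite{zhao,source} has distinct wave numbers, so part (a) applies to it.

\section{Characteristics of the nonautonomous RWs}\label{s5}

\begin{corollary}\label{cor}
Let $\sigma=1$, let $R>0$ and $\beta$ satisfy (\ref{ric}), and fix a background with pairwise distinct wave numbers. Let $x_0>0$.

(a) Every smooth solution of Eq.~(\ref{gpe}) on $\R\times[t_1,t_2]$ is a limit of nonautonomous RWs on $[-x_0,x_0]\times[t_1,t_2]$, with all derivatives.

(b) At any chosen time, every continuous profile $[-x_0,x_0]\to\C^N$ is a uniform limit of profiles of nonautonomous RWs.
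\end{corollary}

\begin{proof}
The map (\ref{sim}) is smooth and invertible. It takes the window into a rectangle on which $q$ is a smooth solution, so (a) follows from Theorem~\ref{main}. For (b), approximate the profile by a smooth one with compact support. Such data generate a global smooth solution of Eq.~(\ref{man}), by the usual Sobolev space argument with conservation of mass and energy \cite{caz}. Then apply (a).
\end{proof}

The densities and phases of all components can thus be prescribed independently. For example, an exact RW can be arbitrarily close on a given interval to a flat plateau of any height, to an empty region, or to a phase-separated state.

In the three traps of Ref.~\cite{source} the approximation extends further in time. Let $\beta_0>0$, and let $\psi$ be the solution generated by any smooth compactly supported profile. Given $x_0$, $\varepsilon$ and a time interval on which $T(t)$ is bounded, Theorem~\ref{main} gives one nonautonomous RW $\tilde\psi$ with
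\begin{equation}\label{unif}
|\tilde\psi-\psi|\le\varepsilon\sqrt{R(t)}\qquad\text{for }|x|\le x_0/R(t)
\end{equation}
throughout that interval.

\subsection{Time-independent trap}
For $\beta^2=\beta_0^2$ and $R=\sech(\beta_0t+\delta)$, we have $T=\tanh(\beta_0t+\delta)/(2\beta_0)$, which is bounded. Hence (\ref{unif}) holds for all $t\in\R$, on a window that widens exponentially. In this trap only a finite part of the history of the RW in $T$ takes place.

\subsection{Time-dependent monotonic trap}
For $\beta^2=(\beta_0^2/2)[1-\tanh(\beta_0t/2)]$ and $R=1+\tanh(\beta_0t/2)$,
\[
T=t+\frac2{\beta_0}\ln\cosh\frac{\beta_0t}2-\frac1{\beta_0}\tanh\frac{\beta_0t}2 .
\]
This has a finite limit as $t\to-\infty$ and tends to $\infty$ with $t$. So (\ref{unif}) holds on the whole past $t\le t_2$, for any chosen $t_2$. As $t\to\infty$ the RW returns uniformly to the background.

\subsection{Time-dependent periodic trap}
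For $\beta^2=2\beta_0^2[1+3\tan^2(\beta_0t)]$ and $R=1+\cos(2\beta_0t)$, the trap is singular at the zeros of $R$. On $|t|<\pi/(2\beta_0)$ we have $|T|<3\pi/(8\beta_0)$ if $T(0)=0$. So (\ref{unif}) holds over the full period between two singular times.

\section{Nonautonomous dark RWs in repulsive BECs}\label{s6}

Now let $\sigma=-1$, with arbitrary $k_j$. Consider the domain
\[
\mathcal D=\Big\{\chi:\ \sum_j\frac{a_j^2}{|\chi+k_j|^2}<1\Big\},
\]
which also occurs in Biane's work on free convolution \cite{biane}. By the Cauchy-Schwarz inequality, the difference quotients of $\Lambda$ and its derivative do not vanish on $\mathcal D$. Also
\[
\im\Lambda=\im\chi\,\Big(1-\sum_j\frac{a_j^2}{|\chi+k_j|^2}\Big),
\]
so $\Lambda$ is real on $\partial\mathcal D$. Hence $\Lambda$ maps $\mathcal D$ conformally onto $\C\setminus\cE$, where
\[
\cE=\R\setminus\Lambda(\mathcal D\cap\R)
\]
is a finite union of compact intervals. Let $|\cE|$ be their total length. The real half lines $\chi>|a|-k_{\min}$ and $\chi<-|a|-k_{\max}$ lie in $\mathcal D$, and $|\Lambda-\chi|<|a|$ on them. Therefore $|\cE|\le4|a|+k_{\max}-k_{\min}$.

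\begin{theorem}\label{dark}
For $\sigma=-1$, every nonautonomous RW satisfies
\begin{equation}\label{ceil}
|\psi(x,t)|^2\le R(t)\frac{|\cE|^2}{16}\le R(t)\Big(|a|+\frac{k_{\max}-k_{\min}}4\Big)^2 .
\end{equation}
\end{theorem}

Bounds of this kind are known for reflectionless Dirac operators with one component \cite{rz}. The main point below is to derive the corresponding reflectionless property for every vector RW.

\begin{proof}
Put $p=(a_jr_j)_j$, so that $|p|=|q|$. The real and imaginary parts of $p_j(\cdot,T)$ have a bounded number of intervals of monotonicity. Hence
\begin{equation}\label{tv}
\int_\R|p_X|\,dX\le C\sup_X|p-a| .
\end{equation}
The right side is bounded in $T$ and tends to zero as $T\to\infty$.

For a vector solution of (\ref{lax}), write $\Gamma^{-1}\Psi\propto(1,v)^{\mathsf T}$ with $v\in\C^N$. Then
\begin{equation}\label{riccati}
v_X=ip-i(\lambda+K)v+i(p^\dagger v)v .
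\end{equation}
From (\ref{lax}), $(\Psi^\dagger S\Psi)_X=-2\im\lambda\,|\Psi_0|^2$. So for $\im\lambda\ge0$, transport toward smaller $X$ maps the ball $|v|<1$ holomorphically into itself. It does not increase the hyperbolic (Kobayashi) distance $\varrho$. For $\im\lambda\le0$ the same holds toward larger $X$. For real $\lambda$, $\Psi^\dagger S\Psi$ is constant in both $X$ and $T$, so every transport is an isometry.

\emph{Step 1: two limiting solutions.} Let $\lambda$ range over a compact subset of $\C\setminus\cE$. The simple eigenvalue $\chi\in\mathcal D$ of $A$ gives the equilibrium $v_j=a_j/(\chi+k_j)$ of (\ref{riccati}) at $p=a$. It lies in the ball. For $p$ near $a$ it continues to an equilibrium $v_*(p,\lambda)$, smooth in $p$ and holomorphic in $\lambda$.

Let $\mathcal T_{X,X'}$ be the transport from $X'$ to $X$, taken in the nonexpanding direction, on an interval where $p$ is near $a$. Since $v_*$ is an equilibrium, the derivative of $\mathcal T_{X,X'}v_*(p(X'))$ in $X'$ is the image of $\partial_{X'}v_*(p(X'))$ under the differential of $\mathcal T_{X,X'}$. Therefore
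\begin{equation}\label{adi}
\varrho\big(\mathcal T_{X,X'}v_*(p(X')),\,v_*(p(X))\big)\le C\Big|\int_X^{X'}|p_X|\,dX\Big| .
\end{equation}
By (\ref{tv}), (\ref{adi}) and nonexpansion, the limits
\[
v^\pm(X,T,\lambda)=\lim_{X'\to\pm\infty}\mathcal T_{X,X'}v_*(p(X',T),\lambda)
\]
exist in the ball for $\pm\im\lambda\ge0$, $\lambda\notin\cE$, locally uniformly in $\lambda$. They solve (\ref{riccati}), are continuous in $\lambda$, and are holomorphic for $\pm\im\lambda>0$.

\emph{Step 2: they agree for real $\lambda\notin\cE$.} Transport does not depend on the path. So we may go from $(X',T)$ to $(-X',T)$ by way of $(X',T_1)$ and $(-X',T_1)$, with $T_1$ large and fixed. By (\ref{tv}) and Fubini's theorem, there is a sequence $X'\to\infty$ along which $\int|p_X|\,dT\to0$ on both vertical sides. Also $p\to a$ there. The transports on these sides therefore tend to those of the background, which fix $v_*(a,\lambda)$ by (\ref{F0}). Applying (\ref{adi}) on the horizontal side, we obtain
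\[
\varrho(v^+,v^-)\le C\int_\R|p_X(X,T_1)|\,dX .
\]
Letting $T_1\to\infty$ gives $v^+=v^-$.

\emph{Step 3: the bound.} By Morera's theorem, $v^\pm$ form one holomorphic function $v$ on $\C\setminus\cE$ with $|v|<1$. Inserting its Laurent series at infinity in (\ref{riccati}) gives $v=p/\lambda+O(\lambda^{-2})$. Pommerenke's theorem \cite{pomm} states that a function holomorphic off a compact set $\cE\subset\R$, bounded by one and equal to $c/\lambda+O(\lambda^{-2})$ at infinity, has $|c|\le|\cE|/4$. Applied to $e^\dagger v$ for unit vectors $e$, it gives $|p|\le|\cE|/4$. With (\ref{sim}) this is (\ref{ceil}).
\end{proof}

As an example, take the dark-dark background of Ref.~\cite{source}, with $a_1=a_2=\rho$ and $k_2-k_1=s$, in the range $s^2<8\rho^2$ where its RW exists. A common shift of the $k_j$ does not change $|\cE|$, so we may take
\[
\Lambda=\chi+\frac{2\rho^2\chi}{\chi^2-s^2/4}.
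\]
For real $|\chi|<|s|/2$, the sum defining $\mathcal D$ is at least $8\rho^2/s^2>1$. Thus $\cE=[-\lambda_1,\lambda_1]$ with $\lambda_1=\min_{\chi>|s|/2}\Lambda$. This minimum increases with $|s|$. At $s^2=8\rho^2$ it is attained at $\chi=\sqrt6\rho$ and equals $3\sqrt6\rho/2$. Hence dark-dark RWs of every order obey
\begin{equation}
|\psi_1|^2+|\psi_2|^2\le\frac{27}{16}\cdot2\rho^2R(t),
\end{equation}
where $2\rho^2R(t)$ is the background density.

\section{Conclusion}\label{s7}

We have studied which shapes exact RWs can take in trapped $N$-component BECs that satisfy the integrability condition. For attractive interaction, the rational RWs on one fixed background approximate every smooth solution on a bounded window if and only if the background wave numbers are pairwise distinct. Their internal parameters thus give full approximate control of the densities and phases of all components. For repulsive interaction, the total density of every rational RW lies below an explicit ceiling set by the background alone.

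Two questions remain open. Our proof does not estimate the order of the RW needed for a given accuracy, and we do not know whether the ceiling (\ref{ceil}) is approached at large order.

\end{document}
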